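\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\sw}{\preccurlyeq}
\newcommand{\Sconst}{(A^*,{\sw},(w)_{w\in A^*})}
\newcommand{\Sone}{(A^*,{\sw},W)}
\newcommand{\Spure}{(A^*,{\sw})}
\newcommand{\enc}[1]{\langle #1\rangle}
\newcommand{\code}{\mathsf{code}}

\title[Two letters suffice]{Two letters suffice for existential definability
over the subword ordering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider existential first-order formulas over finite words, ordered by the
(scattered) subword relation. Baumann, Ganardi, Thinniyam, and Zetzsche proved
that with constants and at least three letters, these formulas define exactly
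the recursively enumerable relations. They asked whether two letters suffice.

We show that they do. We also determine exactly when a single constant $W$ can
replace all others, up to the automorphisms that fix $W$: every letter must
occur in $W$ at least twice, and the first and last letters of $W$ at least
three times. For example, $abbaa$ suffices to define all recursively enumerable
relations over $\{a,b\}$. Finally, we answer a second question of the same
authors by showing that existential formulas without any constants can define
undecidable languages.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{The subword ordering}
Deleting letters from a word $v$, not necessarily at adjacent positions,
produces a \emph{subword} of $v$. The resulting partial order is the standard
example of a well-quasi-order~\cite{Hig52}. It underlies classical problems on
strings~\cite{Mai78} and the verification of systems with unreliable
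channels~\cite{AJ96}.

\subsection*{First-order logic over subwords}
First-order logic over this ordering has been studied in a \emph{pure} version,
whose only symbol is the ordering, and in a version \emph{with constants}, where
every word has a name. Kuske showed that the existential fragment of the pure
logic is decidable~\cite{Kus06}. Karandikar and Schnoebelen showed that its
$\Sigma_2$-fragment is not~\cite{KS15}. With constants, even the existential
fragment is undecidable over two letters, as shown by Halfon, Schnoebelen, and
Zetzsche~\cite{HSZ17}. As for definability, Kudinov, Selivanov, and Yartseva
proved that pure formulas of arbitrary quantifier depth define precisely the
automorphism-invariant arithmetical relations~\cite{KSY10}.

\subsection*{Existential formulas}
Over two letters, the existential formulas of~\cite{HSZ17} define concatenation,
letter counts, and all recursively enumerable sets of numbers written in unary.
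The strongest result we know of is due to Baumann, Ganardi, Thinniyam, and
Zetzsche~\cite{BGTZ23}: if the alphabet $A$ has at least three letters, then all
recursively enumerable relations over $A$ are existentially definable, and one
sufficiently long constant is enough for this. Their construction uses the third
letter as a separator that keeps subword embeddings synchronized. They leave two
problems open. Does the theorem hold for $|A|=2$? And can an existential formula
of the pure logic define an undecidable language?

\subsection*{Contribution}
We answer both questions affirmatively. Our first theorem extends the
characterization of~\cite{BGTZ23} to all alphabets with $|A|\ge 2$. This is the
full range, as it fails for $|A|=1$. The descriptions of the higher fragments
$\Sigma_i$ extend as well. Moreover, every recursively enumerable language can
be defined using just three variables that range over arbitrary words, which is
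optimal.

Our second theorem replaces ``sufficiently long constant'' by a necessary and
sufficient condition. In particular, the shortest constants that yield all
recursively enumerable relations have length $2|A|+1$. Our third theorem
provides undecidable languages that are existentially definable in the pure
logic, for every $|A|\ge 2$.

\subsection*{Key ingredients}
It is pointed out in~\cite{BGTZ23} that a definable translation of words into
numbers would suffice. We construct one. A binary word is read as the vector of
the lengths of its $a$-blocks. On vectors of equal dimension, the subword
ordering is the componentwise ordering. As in Step~I of~\cite{BGTZ23}, we trap
an unknown word below periodic words and prescribe its letter counts. The new
point is to take a power of the \emph{input} as one of these words, and a mask
whose period is larger by one as the other. The mask then selects every entry of
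the input exactly once, so the letter counts of the result are known in advance.
This defines the morphism $b\mapsto b^m$, which makes room to add vectors and
thus to evaluate Horner's scheme.

The other two theorems rest on a rigidity property. If an order embedding of all
words up to a large length preserves the length of a suitable word $W$, then it
acts on short words as an automorphism.

\section{Main results}\label{sec:results}

Throughout, $A$ is a finite alphabet, and $u\sw v$ means that $u$ is a subword
of $v$. In this case we say that $v$ \emph{contains} $u$, and otherwise that $v$
\emph{avoids} $u$.

\subsection*{Subword logic}
We work with three structures: $\Sconst$ has a constant for each word, $\Sone$
has the single constant $W$, and $\Spure$ has none. A $\Sigma_i$-formula has a
prenex form with at most $i$ alternating quantifier blocks, the first of which
is existential. A relation $R\subseteq (A^*)^k$ is \emph{$\Sigma_i$-definable}
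if it is the set of tuples satisfying such a formula. We write $\Sigma_i^0$ for
the $i$-th level of the arithmetical hierarchy.

\subsection*{Expressiveness with constants}
\begin{thm}\label{thm:main}
Let $|A|\ge 2$. The relations that are $\Sigma_1$-definable in $\Sconst$ are
exactly the recursively enumerable ones.
\end{thm}

\begin{cor}\label{cor:levels}
Let $|A|\ge 2$ and $i\ge 1$. The relations that are $\Sigma_i$-definable in
$\Sconst$ are exactly those in $\Sigma^0_i$.
\end{cor}

Following~\cite{HSZ17}, a variable is \emph{alternation bounded} if it is
restricted to $(a_1^*\cdots a_r^*)^\ell$ for a fixed $\ell$, where
$A=\{a_1,\ldots,a_r\}$. The fragment $\Sigma_{1,j}$ consists of the existential
formulas with constants in which at most $j$ variables, free ones included, are
not alternation bounded. Here formulas need not be prenex, and variable names
may be reused.

\begin{prop}\label{prop:variables}
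Let $|A|\ge 2$. Every recursively enumerable relation of arity $k$ is definable
in $\Sigma_{1,\max(k,3)}$.
\end{prop}

Since truth in $\Sigma_{1,2}$ is decidable~\cite{HSZ17}, the number $3$ cannot
be lowered.

\subsection*{Expressiveness with one constant}
The automorphisms of $\Spure$ are the maps that permute the letters and possibly
reverse the word~\cite{KSY10}. A relation defined in $\Sone$ is invariant under
every automorphism that fixes $W$. We call $W$ \emph{ample} if each letter of
$A$ occurs in $W$ at least twice, and the first and the last letter of $W$ each
occur at least three times.

\begin{thm}\label{thm:single}
Let $|A|\ge 2$ and $W\in A^*$.
\begin{enumerate}
\item If $W$ is ample, then a relation is $\Sigma_1$-definable in $\Sone$ if and
only if it is recursively enumerable and invariant under all automorphisms that
fix $W$.
\item If $W$ is not ample, then not even the set of words of length $3$ is
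$\Sigma_1$-definable in $\Sone$.
\end{enumerate}
\end{thm}

Thus $W$ yields \emph{all} recursively enumerable relations if and only if it is
ample and only the identity automorphism fixes it. Ample words have length at
least $2|A|+1$. This length is attained by
$W=a_1\,a_2a_2\cdots a_ra_r\,a_1a_1$. No automorphism involving reversal fixes
this word, because its last two letters agree and its first two do not.

\subsection*{Expressiveness of the pure logic}
The next corollary was shown for $|A|\ge 3$ in~\cite{BGTZ23}.

\begin{cor}\label{cor:pure}
Let $|A|\ge 2$ and $i\ge 2$. The relations that are $\Sigma_i$-definable in
$\Spure$ are exactly the automorphism-invariant relations in $\Sigma_i^0$.
\end{cor}

For $i=1$, we obtain the following.

\begin{thm}\label{thm:pure}
Let $|A|\ge 2$. There are $U\in A^*$, $a\in A$, and $K\in\N$ with the following
property. For every recursively enumerable $S\subseteq\N$, some language $L$ is
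$\Sigma_1$-definable in $\Spure$ and satisfies
\[ Ua^{K+n}U\in L \iff n\in S \qquad\text{for all $n\in\N$.} \]
In particular, there are undecidable languages that are $\Sigma_1$-definable in
$\Spure$.
\end{thm}

The words $Ua^{K+n}U$ have a bounded number of \emph{runs}, i.e., maximal blocks
of equal letters. This cannot be avoided.

\begin{obs}\label{obs:runs}
A nonempty language that is $\Sigma_1$-definable in $\Spure$ includes all words
with sufficiently many runs.
\end{obs}

\section{Defining recursively enumerable relations with two letters}
\label{sec:proof}

This section proves Theorem~\ref{thm:main} and
Proposition~\ref{prop:variables}. Here, ``definable'' means $\Sigma_1$-definable
in $\Sconst$. Definable relations are recursively enumerable, since one can
search for witnesses. We have to prove the converse.

\subsection*{Notation}
We write $|w|$ for the length of $w$ and $|w|_c$ for the number of occurrences
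of $c$ in $w$. The set of words of length at most $n$ is $A^{\le n}$. Natural
numbers are represented by the powers of one fixed letter.

Fix distinct $a,b\in A$. For $x=(x_0,\ldots,x_{k-1})\in\N^k$ and $m\ge 1$, let
\[ \enc{x}_m=a^{x_0}b^m\cdots a^{x_{k-1}}b^m,\qquad \enc{x}=\enc{x}_1,\qquad
   \|x\|=x_0+\cdots+x_{k-1}. \]
Every word in $\{a,b\}^*b$ equals $\enc{x}$ for a unique vector $x$. An
embedding between two words with equally many $b$'s must match the $j$-th $b$
with the $j$-th $b$. Hence, for $y\in\N^k$,
\begin{equation}\label{eq:order}
z\sw\enc{y}\ \wedge\ |z|_b=k \iff
z=\enc{x}\text{ for some $x\le y$,}
\end{equation}
where vectors are compared componentwise.

\subsection*{Basic relations}
The following relations are definable if $|A|\ge 2$, and in fact definable in
$\Sigma_{1,3}$. This is shown in the proof of~\cite[Theorem~3.3]{HSZ17}.
\begin{description}
\item[Counting] The relation $|u|_c=n$, for each $c\in A$.
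\item[Prefix and suffix] The prefix and suffix relations on $\{a,b\}^*$.
\item[Arithmetic] Addition and multiplication of numbers. By Matiyasevich's
theorem~\cite{Mat93}, this gives every recursively enumerable relation on $\N$.
\end{description}
(The formula for counting compares $u$ only with powers of $c$, so it applies to
all $u\in A^*$.) Consequently, concatenation on $\{a,b\}^*$ is definable:
$w=uv$ says that $u$ is a prefix of $w$, that $v$ is a suffix of $w$, and that
$|w|=|u|+|v|$. Two words commute if and only if they are powers of a common
word~\cite{Ber79}. We can therefore define powers with a variable exponent:
\[ v=u^n \iff uv=vu\ \wedge\ |v|=n\cdot|u|. \]

\subsection*{Overview}
In Steps~I--III, all words are over $\{a,b\}$, which is a quantifier-free
condition. Step~I defines the morphisms that stretch one letter. Step~II uses
them to add vectors, and Step~III turns a binary word into a triple of numbers.
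Step~IV concludes the proof for every alphabet.

\subsection*{Step I: Stretching a letter}
For $m\ge 1$, let $s_m$ be the morphism with $s_m(a)=a$ and $s_m(b)=b^m$. Note
that $s_m(\enc{x})=\enc{x}_m$.

\begin{exa}
Let $x=(2,1)$. Three copies of $x$ form the vector $(2,1,2,1,2,1)$. Its
componentwise minimum with the mask $(3,0,0,3,0,0)$ is $(2,0,0,1,0,0)$, and this
is the only common lower bound with sum $\|x\|=3$. The corresponding word is
$aabbb\,abbb=s_3(aab\,ab)$.
\end{exa}

\begin{lem}\label{lem:stretch}
The relation $\{(u,v,m)\mid m\ge 1,\ v=s_m(u)\}$ is definable.
\end{lem}
\begin{proof}
We first treat the case $m>|u|_b+1$. Let $\ell=m-1$ and $n=|u|_a$. The padded
word $u'=ub^{\ell-|u|_b}$ equals $\enc{x}$ for some $x\in\N^\ell$ with
$\|x\|=n$. We claim that $s_m(u')$ is the unique word $z$ with
\begin{equation}\label{eq:diagonal}
z\sw (u')^m\ \wedge\ z\sw(a^nb^m)^\ell\ \wedge\ |z|_b=\ell m\ \wedge\ |z|_a=n.
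\end{equation}
Both $(u')^m$ and $(a^nb^m)^\ell$ encode vectors of dimension $\ell m$. Entry
$j$ of the first vector is $x_{j\bmod\ell}$. Entry $j$ of the second is $n$ if
$m$ divides $j$, and $0$ otherwise. Since $im\equiv i\pmod\ell$, their
componentwise minimum $y$ has entry $x_i$ at position $im$ for $0\le i<\ell$,
and zeros elsewhere. Thus $\enc{y}=s_m(u')$ and $\|y\|=n$. By~\eqref{eq:order},
the first three conjuncts of~\eqref{eq:diagonal} say that $z$ encodes a vector
below $y$. The fourth then says that this vector is $y$. This proves the claim.
Hence $v=s_m(u)$ if and only if $z=vb^{m(\ell-|u|_b)}$
satisfies~\eqref{eq:diagonal}, which is a definable condition.

Now let $m\ge 1$ be arbitrary. Each $s_M$ is injective, and
$s_M\circ s_m=s_{Mm}$. Therefore
\[ v=s_m(u)\iff \exists M>|u|_b+|v|_b+1\ \exists z\colon\
   z=s_M(v)\ \wedge\ z=s_{Mm}(u). \]
Both equations on the right fall under the first case.
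\end{proof}

Exchanging the roles of $a$ and $b$, we can also define the morphism
$a\mapsto a^r$, $b\mapsto b$ with a variable $r\ge 1$. It maps $\enc{x}$ to
$\enc{r\cdot x}$.

\subsection*{Step II: Adding vectors}
\begin{lem}\label{lem:add}
The relation $\{(\enc{x},\enc{y},\enc{x+y})\mid k\ge 1,\ x,y\in\N^k\}$ is
definable.
\end{lem}
\begin{proof}
Let $x,y,z\in\N^k$ and $m=k+1$. We claim that $z=x+y$ if and only if there is a
word $t$ with
\begin{equation}\label{eq:add}
\begin{gathered}
|t|_a=\|x\|+\|y\|=\|z\|\ \wedge\ |t|_b=k(m+1)\ \wedge\\
\enc{x}_{m+1}\sw t\ \wedge\ b\enc{y}_{m+1}\sw tb\ \wedge\ \enc{z}_m\sw t.
\end{gathered}
\end{equation}
This suffices by Lemma~\ref{lem:stretch}. If $z=x+y$, then~\eqref{eq:add} holds
for
\[ t_0=a^{x_0}ba^{y_0}b^m\ a^{x_1}ba^{y_1}b^m\cdots
       a^{x_{k-1}}ba^{y_{k-1}}b^m. \]

Conversely, suppose that $t$ satisfies~\eqref{eq:add}. The words
$\enc{x}_{m+1}b$, $b\enc{y}_{m+1}$, and $tb$ encode vectors of the same
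dimension. The first is supported on positions congruent to $0$ modulo $m+1$,
and the second on positions congruent to $1$. By~\eqref{eq:order}, the third
dominates both, and hence also their sum. Since $|t|_a=\|x\|+\|y\|$, it equals
their sum. This means $t=t_0$.

Now consider an embedding of $\enc{z}_m$ into $t_0$. It matches the $j$-th $a$
with the $j$-th $a$, and it leaves exactly $k$ of the $b$'s of $t_0$ unused.
Suppose that the $j$-th $a$ lies in the block $a^{z_i}$ of $\enc{z}_m$, and in
the block $a^{x_h}$ or $a^{y_h}$ of $t_0$. Put $\delta=0$ in the former case and
$\delta=1$ in the latter. The number of unused $b$'s to its left is
\[ (m+1)h+\delta-mi=m(h-i)+(h+\delta). \]
Both this number and $h+\delta$ lie between $0$ and $k$. As $m>k$, we get $h=i$.
This holds for every $j$, so $z_i=x_i+y_i$ for all $i$.
\end{proof}

\subsection*{Step III: From binary words to numbers}
For $u\in\{a,b\}^*$, let $k=|u|_b+1$ and $r=|u|_a+1$. Write $ub=\enc{x}$ with
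$x\in\N^k$, and set
\[ \code(u)=\Bigl(k,\ r,\ \sum_{i=0}^{k-1}x_ir^i\Bigr). \]
All entries of $x$ are less than $r$, so $\code$ is injective.

\begin{lem}\label{lem:code}
The graph of $\code$ is definable.
\end{lem}
\begin{proof}
The numbers $k$ and $r$ are obtained by counting. The equation
\begin{equation}\label{eq:horner}
z=x+r\cdot(z_1,\ldots,z_{k-1},0)
\end{equation}
has exactly one solution $z\in\N^k$, namely $z_i=\sum_{j\ge i}x_jr^{j-i}$. So
the third component of $\code(u)$ is $n$ if and only if there is a $z\in\N^k$
with $z_0=n$ that satisfies~\eqref{eq:horner}. To express this, we quantify over
the word $\enc{z}$ and a word $w$ with $a^nbw=\enc{z}b$. This equation says that
$z_0=n$ and $w=\enc{(z_1,\ldots,z_{k-1},0)}$. Multiplication by $r$ is definable
by Step~I, and addition by Step~II.
\end{proof}

\subsection*{Step IV: Arbitrary alphabets}
The passage to larger alphabets follows Step~VI of~\cite{BGTZ23}.

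\begin{proof}[Proof of Theorem~\ref{thm:main}]
For a two-letter set $B\subseteq A$, let $\pi_B(u)$ be obtained from $u$ by
erasing all letters outside $B$. This map is definable, since $\pi_B(u)$ is the
only subword of $u$ in $B^*$ that has as many occurrences of each $c\in B$ as
$u$. Steps~I--III apply to every such $B$ and give a definable injection
$\code_B\colon B^*\to\N^3$. Let $e(u)$ be the tuple of all $\code_B(\pi_B(u))$.

The map $e$ is computable and definable. It is also injective. Indeed, suppose
that $u\ne v$ have the same projections. Then $|u|=|v|$, so their longest common
prefix is followed by distinct letters $c$ and $d$. But then
$\pi_{\{c,d\}}(u)\ne\pi_{\{c,d\}}(v)$.

If $R\subseteq(A^*)^k$ is recursively enumerable, then so is the relation
$R'=\{(e(u_1),\ldots,e(u_k))\mid(u_1,\ldots,u_k)\in R\}$ on numbers. Thus $R'$
is definable, and $R$ is defined by $(e(u_1),\ldots,e(u_k))\in R'$.
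\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:variables}]
Variables for numbers are alternation bounded. Call a relation \emph{lean} if it
has at most two word arguments, besides any number of numerical ones, and is
definable in $\Sigma_{1,3}$. Suppose that a relation with at most two word
arguments is built from lean relations using conjunction, existential
quantification, and at most three names for word variables. Then it is lean,
because each subformula can reuse these names. In particular, lean relations are
closed under intersection and composition.

The ordering $\sw$ and the basic relations are lean. So are the relations that
append or prepend a power of a letter. The relation $v=u^n$ is lean, because
$uv=vu$ says that $u$ and $v$ are both prefixes and suffixes of one word of
length $|u|+|v|$. Step~I only composes and intersects such relations. In
Step~III, we use~\eqref{eq:add} with $\enc{x}=ub$ and
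$y=r\cdot(z_1,\ldots,z_{k-1},0)$. Each subword constraint in~\eqref{eq:add} then
links $t$ to either $u$ or $\enc{z}$ through a composition of lean relations.
The three names $u$, $t$, and $\enc{z}$ therefore suffice, and $\code$ is lean.
Projections are lean, and hence so is $e$. In the final formula, each conjunct
concerns at most one of the $k$ free variables and can reuse two other names.
\end{proof}

\section{Which single constants suffice}\label{sec:single}

This section proves Theorem~\ref{thm:single}. As in~\cite[Theorem~3.5]{HSZ17}
and~\cite[Section~4]{BGTZ23}, we replace constants by quantified variables.
There, the word $W$ is chosen long enough to bound the lengths of all constants
that are needed. Here $W$ is given, and the constants may be much longer.

An \emph{$N$-embedding} over $A$ is a map $f\colon A^{\le N}\to A^*$ such that
$u\sw v$ if and only if $f(u)\sw f(v)$. Such a map is injective and strictly
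monotone. Following a maximal chain from $\varepsilon$ through $u$ to $w$, we
see that
\begin{equation}\label{eq:length}
0\le |f(u)|-|u|\le|f(w)|-|w|\qquad\text{whenever $u\sw w$.}
\end{equation}
We say that $f$ \emph{respects} a word $t$ if, for all $w\in A^{\le N}$, we have
$t\sw w$ exactly when $t\sw f(w)$. Every word fixed by $f$ is respected. If $f$
respects $c^n$ and $c^{n+1}$, then $|w|_c=n$ implies $|f(w)|_c=n$.

\begin{prop}\label{prop:rigid}
Let $|A|\ge 2$, let $W$ be ample, and let $m\in\N$. For all sufficiently large
$N$, every $N$-embedding $f$ with $|f(W)|=|W|$ agrees on $A^{\le m}$ with an
automorphism.
\end{prop}

Each proof below evaluates $f$ on finitely many words, and these words do not
depend on $f$. ``Sufficiently large'' means that $N$ bounds their lengths.

\subsection*{Fixing the powers of a letter}
\begin{lem}\label{lem:powers}
Let $m\in\N$ and let $N$ be sufficiently large. Suppose that an $N$-embedding
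$f$ over $\{a,b\}$ respects $aab$, $baa$, $baab$, and all words of length at
most $2$. Then $f(a^n)=a^n$ for all $n\le m$.
\end{lem}
\begin{proof}
The hypotheses are symmetric under reversal, so each claim below also has a
mirror version. Clearly, $f$ fixes $\varepsilon$ and $a$. The word $f(aba)$
contains $ab$ and $ba$ and avoids $bb$, $aab$, and $baa$. Hence $aba$ is fixed,
and thus respected.

We have $f(a^n)\in a^*$ and $f(b^n)\in b^*$. Define the strictly increasing
functions $g(n)=|f(a^{n+1})|-1$ and $\beta(n)=|f(b^n)|$. Comparing $w$ with
powers of $a$ and $b$ gives
\begin{equation}\label{eq:counts}
g(|w|_a-1)<|f(w)|_a\le g(|w|_a),\qquad
\beta(|w|_b)\le|f(w)|_b<\beta(|w|_b+1),
\end{equation}
where the very first inequality requires $|w|_a\ge 1$. Our goal is to show
$g(n)\le n$.

\smallskip\noindent\emph{Claim 1.} If $w$ contains $a$, let $\lambda(w)$ be the
number of $b$'s before its last $a$. Then
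$\beta(\lambda(w))\le\lambda(f(w))<\beta(\lambda(w)+2)$. Moreover, for all $i,j$,
\begin{equation}\label{eq:beta}
\beta(i)+\beta(j)<\beta(i+j+1),\qquad \beta(i+j)<\beta(i+2)+\beta(j+2).
\end{equation}

The word $f(b^ia)$ has exactly one $a$ and avoids $ab$. So it equals $b^Ia$ with
$\beta(i)\le I<\beta(i+1)$. The first assertion follows because $w$ contains
$b^{\lambda(w)}a$ and avoids $b^{\lambda(w)+1}a$. The word $f(b^iab^j)$ also has
exactly one $a$. By the first assertion and its mirror version, its number of
$b$'s is at least $\beta(i)+\beta(j)$ and less than $\beta(i+2)+\beta(j+2)$.
Together with~\eqref{eq:counts}, this gives~\eqref{eq:beta}.

\smallskip\noindent\emph{Claim 2.} If $w$ contains $a^nba$ and avoids $baab$,
then $f(w)$ has at least $g(n)$ letters $a$ before its last $b$, and at least
$g(n)-1$ before its first $b$.

The word $f(a^nba)$ has more than $g(n)$ letters $a$, contains $b$, and avoids
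$baa$. Hence it contains $a^{g(n)}b$, and so does $f(w)$. Since $f(w)$ avoids
$baab$, at most one $a$ lies between its first and its last $b$.

\smallskip\noindent\emph{Claim 3.} For $n\ge 1$, we have
$|f(a^nbb)|_a\ge g(n)$.

As $f(a^nbb)$ avoids $ba$, it equals $a^ib^j$ for some $i$ and some
$j<\beta(3)$. Let $w=a^{n-1}bbaba$. By Claim~2 and~\eqref{eq:counts}, $f(w)$
contains $a^{g(n)-1}b^{\beta(3)}$. But $w$ avoids $a^nbb$, so $f(w)$ avoids
$a^ib^j$. Thus $i\ge g(n)$.

\smallskip\noindent\emph{Claim 4.} Let $\tau=g(2)-1$. Then $g(n)\le n\tau$ for
$n\ge 1$.

Let $w=(ab^7)^n$ and $M=|f(w)|_b\ge\beta(7n)$. Since $w$ contains $a^nbb$,
Claim~3 yields $|f(w)|_a\ge g(n)$. We will cover the $a$'s of $f(w)$ by $n$ sets
of size at most $\tau$. For $1\le r\le n$, let $t_r=b^{i_r}aab^{j_r}$, where
\[ i_1=0,\quad i_r=7(r-2)+1\ \ (r>1),\qquad
   j_n=0,\quad j_r=7(n-r)+1\ \ (r<n). \]
Only the $r$-th $a$ of $w$ has at least $i_r$ letters $b$ to its left and at
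least $j_r$ to its right. Hence $w$ avoids $t_r$. Since $aba$ is respected,
$f(t_r)=b^{I_r}a^{k_r}b^{J_r}$ for some $I_r$, $J_r$, and $k_r\le g(2)$. Let
$P_r$ be the set of $a$'s in $f(w)$ with at least $I_r$ letters $b$ to their
left and at least $J_r$ to their right. As $f(w)$ avoids $f(t_r)$, we have
$|P_r|\le k_r-1\le\tau$.

We have $I_1=J_n=0$ because $ba$ and $ab$ are respected. For $r<n$, Claim~1
gives
\[ I_{r+1}+J_r<\beta(i_{r+1}+2)+\beta(j_r+2)<\beta(i_{r+1}+j_r+5)
   =\beta(7n)\le M. \]
Take an $a$ in $f(w)$, say with $h$ letters $b$ to its left. Let $r$ be maximal
with $I_r\le h$. Then either $r=n$, or $M-h>M-I_{r+1}>J_r$. In both cases this
$a$ belongs to $P_r$. This proves Claim~4.

\smallskip\noindent\emph{Claim 5.} We have $g(3)\ge 2g(2)-1$, and
$g(i+j+2)\ge g(i+2)+g(j+2)-2$ for all $i,j\ge 1$.

By Claim~2 and its mirror version, $f(ababa)$ has at least $g(2)$ letters $a$
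before its last $b$, and at least $g(2)-1$ after it. It has at most $g(3)$ in
total, which gives the first inequality.

For the second, let $w=a^ib^7ab^7ab^7a^j$. Its subword $a^{i+1}b^7ab^7a^j$
contains $a^{i+2}ba$ and avoids $baab$. By Claim~2 and~\eqref{eq:counts}, $f(w)$
therefore contains $a^{g(i+2)-1}b^{\beta(14)}$. Symmetrically, it contains
$b^{\beta(14)}a^{g(j+2)-1}$. By~\eqref{eq:counts} and~\eqref{eq:beta},
\[ |f(w)|_b<\beta(22)<2\beta(13)<2\beta(14). \]
So no $a$ in $f(w)$ has $\beta(14)$ letters $b$ on both sides. The two
embeddings thus use disjoint sets of $a$'s. Since $|f(w)|_a\le g(i+j+2)$,
Claim~5 follows.

\smallskip
Claim~5 now yields, in turn, $g(3)\ge 2\tau+1$, then $g(4)\ge 2g(3)-2\ge 4\tau$,
and then $g(5)\ge g(3)+g(4)-2\ge 6\tau-1$. By Claim~4, $g(5)\le 5\tau$. Hence
$\tau\le 1$, and Claim~4 gives $g(n)\le n$ for $1\le n\le m$. In
view of~\eqref{eq:length}, this means $f(a^{n+1})=a^{n+1}$.
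\end{proof}

\subsection*{Fixing all short words}
We use the following fact from~\cite[Section~4.2]{KS15}: two words of the same
length $n\ge 3$ are equal if they have the same subwords of length less than $n$.

\begin{lem}\label{lem:cubes}
Let $B\subseteq A$ with $|B|\ge 2$, let $m\in\N$, and let $N$ be sufficiently
large. If an $N$-embedding $f$ over $A$ fixes all words in $A^{\le 2}$ and all
$ccc$ with $c\in B$, then it fixes all words in $B^{\le m}$.
\end{lem}
\begin{proof}
Since letters are fixed, the same letters occur in $w$ and in $f(w)$. Take
distinct $a,b\in B$. Then $f$ restricts to an $N$-embedding over $\{a,b\}$, and
it preserves the letter counts of $aab$, $baa$, and $baab$. It fixes $aab$ and
$baa$ because it respects $ba$ and $ab$. It then fixes $baab$, which is the only
word with these letter counts that contains both $aab$ and $baa$.

By Lemma~\ref{lem:powers}, $f$ fixes $a^n$ for all $a\in B$ and $n\le m+1$.
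Hence $f$ preserves lengths on $B^{\le m}$. We conclude by induction on the
length of $w\in B^{\le m}$. If $|w|\ge 3$ and all shorter words over $B$ are
fixed, then $w$ and $f(w)$ have the same shorter subwords, so $f(w)=w$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
By~\eqref{eq:length}, $f$ preserves the length of every subword of $W$. This
remains true if we compose $f$ with an automorphism.

We first arrange that $f$ fixes $A^{\le 2}$, much as in~\cite[Section~4.1]{KS15}.
As $W$ contains every letter, $f$ permutes $A$, and we may assume that it fixes
each letter. As $W$ contains every $cc$, these words are fixed too. For
$c\ne d$, the map $f$ therefore either fixes or exchanges $cd$ and $dc$. Suppose
that the three pairs from some three letters do not all behave alike. Name the
letters so that $\{c,d\}$ and $\{d,e\}$ behave alike. Then $f(cde)$ has each of
the three letters once, and it contains either $cd,de,ec$ or $dc,ed,ce$. This is
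impossible. Hence all pairs behave alike. After composing with reversal if
necessary, $f$ fixes $A^{\le 2}$.

By Lemma~\ref{lem:cubes}, it remains to show $f(aaa)=aaa$ for each $a\in A$.
This is clear if $|W|_a\ge 3$, so let $|W|_a=2$. Let $p$ and $q$ be the first
and the last letter of $W$. Since $W$ is ample, they differ from $a$, and
$paaq\sw W$. The word $f(paa)$ has length $3$, contains $p$ and $aa$, and avoids
$ap$. So $paa$ is fixed, and likewise $aaq$. The word $f(paaq)$ has length $4$
and contains $paa$, $aaq$, and $pq$. So $paaq$ is fixed as well. If $p=q$, we
are done by applying Lemma~\ref{lem:powers} over $\{a,p\}$.

Suppose $p\ne q$. Let $N'$ be large enough for Lemma~\ref{lem:powers} with
$m=3$. Since $W$ contains $ppp$ and $qqq$, Lemma~\ref{lem:cubes} shows that $f$
fixes all words over $\{p,q\}$ of length at most $2N'+2$. Let $b$ be a new
letter, and let $h$ be the morphism with $h(a)=a$ and $h(b)=pq$. Erasing $q$
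shows that $h(u)\sw h(v)$ holds exactly when $u\sw v$.

We claim that $f(h(v))\in\{a,pq\}^*$ for all $v\in\{a,b\}^{\le N'}$. Let
$k=|v|_b$. Then $f(h(v))$ is a word over $\{a,p,q\}$ whose projection to
$\{p,q\}$ is $(pq)^k$. If it had an $a$ between its $i$-th $p$ and its $i$-th
$q$, it would contain $z=p^iaq^{k-i+1}$, which $h(v)$ avoids. But $z$ is fixed,
because $f(z)$ has the same letter counts as $z$ and avoids $ap$ and $qa$. This
contradiction proves the claim.

Hence $f'=h^{-1}\circ f\circ h$ is an $N'$-embedding over $\{a,b\}$. A word $v$
contains $aab$, $baa$, or $baab$ if and only if $h(v)$ contains $aaq$, $paa$, or
$paaq$, respectively. It contains a word $t$ of length at most $2$ if and only
if $h(v)$ contains $t$ with $b$ renamed to $p$. All these test words are fixed
by $f$, so $f'$ satisfies the hypotheses of Lemma~\ref{lem:powers}. Thus $f'$
fixes $aaa$, and so does $f$.
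\end{proof}

\subsection*{Eliminating constants}
Let $\bar y=(y_u)_{u\in A^{\le N}}$ be a tuple of variables. Let
$\Delta_N(\bar y)$ be the conjunction of $y_u\sw y_v$ for all $u\sw v$, and of
$y_u\not\sw y_v$ for all $u\not\sw v$. It states that $u\mapsto y_u$ is an
$N$-embedding. Suppose that $\psi(\bar x)$ defines a relation $R$ using
constants from $A^{\le m}$, where $m\le N$. Let $\psi'(\bar x,\bar y)$ arise
from $\psi$ by replacing each constant $u$ with $y_u$. If $u\mapsto y_u$ agrees
on $A^{\le m}$ with an automorphism $\alpha$, then
\begin{equation}\label{eq:elim}
\psi'(\bar x,\bar y)\iff\bar x\in\alpha(R).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
(1) Only the ``if'' direction needs a proof. Let $R$ be recursively enumerable
and invariant under the automorphisms that fix $W$. Choose $\psi$ by
Theorem~\ref{thm:main}, a bound $m\ge|W|$ on the lengths of its constants, and
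$N\ge m$ by Proposition~\ref{prop:rigid}. Consider the formula
\begin{equation}\label{eq:single}
\exists\bar y\colon\ \Delta_N(\bar y)\ \wedge\ y_W=W\ \wedge\
\psi'(\bar x,\bar y).
\end{equation}
Every tuple in $R$ satisfies it, with $y_u=u$. Conversely, any witness $\bar y$
agrees on $A^{\le m}$ with an automorphism $\alpha$, and $\alpha$ fixes $W$.
By~\eqref{eq:elim}, we get $\bar x\in\alpha(R)=R$.

(2) If $W$ is not ample, then some letter $a$ occurs at most once in $W$, or it
occurs exactly twice and $W$ begins or ends with it. Up to reversal, $W$ thus
belongs to the set $D$ of words that avoid $caa$ for all $c\in A$. This set is
closed under subwords. Let $\delta(w)$ arise from $w$ by doubling every $a$
except the first. We show:
\begin{enumerate}
\item[(i)] $u\sw v$ implies $\delta(u)\sw\delta(v)$;
\item[(ii)] $\delta(u)\sw\delta(v)$ implies $u\sw v$;
\item[(iii)] $u\sw\delta(v)$ implies $u\sw v$, provided that $u\in D$.
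\end{enumerate}
Statement (i) holds because an embedding can send only the first $a$ of $u$ to
the first $a$ of $v$. For (ii), map each position of $u$ to its last copy in
$\delta(u)$, then into $\delta(v)$, and then to the position of $v$ of which the
result is a copy. Two adjacent $a$'s of $u$ have last copies at distance $2$.
They are therefore not sent to two copies of the same position, and we obtain an
embedding. For (iii), take the leftmost embedding of $u$ into $\delta(v)$ and
again pass to positions of $v$. If $u\in D$ has two adjacent $a$'s, they are its
first two letters. The first of them is sent to the first $a$ of $\delta(v)$,
which has no second copy. So we obtain an embedding here as well.

Put $f(w)=w$ for $w\in D$ and $f(w)=\delta(w)$ otherwise. Then
$w\sw f(w)\sw\delta(w)$ for all $w$. Suppose $u\sw v$. If $v\in D$, then
$u\in D$, and otherwise (i) applies. In both cases $f(u)\sw f(v)$. Conversely,
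$f(u)\sw f(v)$ gives $f(u)\sw\delta(v)$, and thus $u\sw v$ by (ii) or (iii).
Hence $f$ embeds $\Sone$ into itself, and so it preserves existential formulas.
As $f(aaa)=a^5$, every existential formula satisfied by $aaa$ is also satisfied
by $a^5$.
\end{proof}

\section{Further consequences}\label{sec:consequences}

\subsection*{Higher fragments}
Since $\sw$ is decidable, every $\Sigma_i$-definable relation lies in
$\Sigma_i^0$. Relations definable in $\Spure$ are also automorphism-invariant.
It remains to prove the converse directions. The first argument is the one
in~\cite{BGTZ23}.

\begin{proof}[Proof of Corollary~\ref{cor:levels}]
We use induction on $i$, starting from Theorem~\ref{thm:main}. A relation in
$\Sigma^0_{i+1}$ is a projection of the complement of a relation in
$\Sigma^0_i$. Negating a $\Sigma_i$-formula for the latter and adding
existential quantifiers yields a $\Sigma_{i+1}$-formula.
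\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pure}]
Let $R\in\Sigma^0_i$ be automorphism-invariant, and choose $\psi$ by
Corollary~\ref{cor:levels}. Fix an ample word $W$. In~\eqref{eq:single}, replace
$y_W=W$ by the universal formula stating that there is no chain of $|W|+1$
elements strictly below $y_W$. By~\eqref{eq:length}, this forces $|y_W|=|W|$.
The result is a pure $\Sigma_i$-formula because $i\ge 2$. It defines $R$ by
Proposition~\ref{prop:rigid} and~\eqref{eq:elim}.
\end{proof}

\subsection*{Undecidable languages without constants}
A pure existential formula in one free variable has no direct way of bounding
the length of $y_W$. We show that the free variable can provide such a bound,
even when it ranges over an infinite family of words.

Fix $a\in A$ and an ample word $U$ that neither begins nor ends with $a$. Let
$d=2|U|$, $K=3d$, and $V=Ua^KU$. Let $Z$ be the set of all subwords of the words
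$Ua^nU$ with $n\in\N$.

\begin{lem}\label{lem:anchor}
Let $N\ge|V|$. Every $N$-embedding $f$ with $f(V)\in Z$ satisfies $|f(U)|=|U|$.
\end{lem}
\begin{proof}
A \emph{type} is a pair $(u,v)$ of subwords of $U$ such that $u$ does not end
with $a$ and $v$ does not begin with $a$. Ordered componentwise, the types form
a finite poset $T$. For $t=(u,v)\in T$ and $\ell\ge d$, let
$t[\ell]=ua^{\ell-|uv|}v$, which is a word of length $\ell$. Call a word
\emph{long} if its length is at least $2d$, and \emph{short} otherwise. Every
long word in $Z$ has the form $t[\ell]$. All words in $Z$ of length at most $3d$
are subwords of $V$, so $f$ maps them into $Z$. We need three facts.
\begin{enumerate}
\item[(a)] If $t[\ell]\sw t'[\ell']$ and $\ell\ge 2d$, then $t\le t'$.
\item[(b)] If $t\le t'$, then $t[2d]\sw t'[3d]$.
\item[(c)] For short $z$, the truth of $z\sw t[\ell]$ is the same for all
$\ell\ge 3d$.
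\end{enumerate}
Facts (b) and (c) hold because the middle block of a word $t[\ell]$ with
$\ell\ge 3d$ has length at least $2d$. For (a), let $t=(u,v)$ and $t'=(u',v')$.
The middle block of $t[\ell]$ has length at least $d>|u'v'|_a$, so one of its
letters is embedded in the middle block of $t'[\ell']$. Then $u\sw u'a^j$ and
$v\sw a^jv'$ for some $j$, which implies $u\sw u'$ and $v\sw v'$. By (a), each
long word of $Z$ has a unique type. Long words of the same type are comparable.

We first show that $f$ induces an automorphism of $T$. For $2d\le\ell\le 3d$,
the word $f(t[\ell])$ is long by~\eqref{eq:length}. Let $\sigma_\ell(t)$ be its
type. For fixed $\ell$, the words $t[\ell]$ are distinct and of equal length,
hence pairwise incomparable. So are their images, and therefore $\sigma_\ell$ is
a permutation of $T$. For $\ell<3d$, fact (a) gives
$\sigma_\ell(t)\le\sigma_{\ell+1}(t)$ for all $t$. Two permutations of a finite
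poset that are comparable in this way are equal. So $\sigma=\sigma_\ell$ is
independent of $\ell$. By (b) and (a), $\sigma$ is monotone, and a monotone
permutation of a finite poset is an automorphism.

For short $z\in Z$, let $T_z=\{t\in T\mid z\sw t[3d]\}$. Let $F$ be the finite
set of short words $z\in Z$ for which $T_z$ has no least element. We have
$U\in F$, because $T_U$ includes $(U,\varepsilon)$ and $(\varepsilon,U)$ but not
their only common lower bound $(\varepsilon,\varepsilon)$.

We claim that $f(F)\subseteq F$. Let $z\in F$, and suppose that $f(z)$ is long,
say of type $\sigma(s)$. For $t\in T_z$ we have $f(z)\sw f(t[3d])$, and so
$s\le t$ by (a). Moreover, $f(z)$ and $f(s[3d])$ have the same type. Hence they
are comparable, and so are $z$ and $s[3d]$. Since $z$ is the shorter word,
$s\in T_z$. Thus $s$ is the least element of $T_z$, a contradiction. So $f(z)$
is short. Each $f(t[3d])$ equals $\sigma(t)[\ell]$ for some $\ell\ge 3d$.
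By (c), this gives $T_{f(z)}=\sigma(T_z)$, which has no least element. This
proves the claim.

Being injective, $f$ permutes $F$. It never decreases lengths, so it preserves
the length of every word in $F$, including $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pure}]
The language $R=\{w\in A^*\mid |w|-d-K\in S\}$ is recursively enumerable and
automorphism-invariant. By Theorem~\ref{thm:main}, it is defined by a
$\Sigma_1$-formula $\psi(x)$ with constants from some $A^{\le m}$. Choose
$N\ge\max(m,|V|)$ large enough for Proposition~\ref{prop:rigid} with $W=U$. Let
$L$ be defined by the pure existential formula
\[ \exists\bar y\colon\ \Delta_N(\bar y)\ \wedge\ y_V\sw x\ \wedge\
   \psi'(x,\bar y). \]
Let $x=Ua^{K+n}U$, so that $x\in R$ if and only if $n\in S$. If $x\in R$, then
$y_u=u$ witnesses $x\in L$. Conversely, any witness $\bar y$ for $x\in L$ has
$y_V\in Z$. Lemma~\ref{lem:anchor} yields $|y_U|=|U|$. By
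Proposition~\ref{prop:rigid}, $\bar y$ agrees on $A^{\le m}$ with an
automorphism, and~\eqref{eq:elim} gives $x\in R$.
\end{proof}

The last proof adapts the embedding of finite posets into $\Spure$ that
underlies Kuske's decidability result~\cite{Kus06}.

\begin{proof}[Proof of Observation~\ref{obs:runs}]
Let the language be defined by
$\exists y_1\cdots\exists y_k\,\theta(x,y_1,\ldots,y_k)$ with $\theta$
quantifier-free, and let $(v_0,\ldots,v_k)$ satisfy $\theta$. A word $w$ with
more than $k|A|$ runs has $k+1$ runs of the same letter $c$, say of lengths
$n_0,\ldots,n_k\ge 1$. For $0\le j\le k$, obtain $w_j$ from $w$ by changing each
$n_i$ to
\[ n_i+[v_i\sw v_j]-[v_i\sw v_0], \]
where $[\cdot]$ denotes the truth value in $\{0,1\}$. Then $w_0=w$. All the
words $w_j$ become equal when $c$ is erased, so they are compared block by block
as in~\eqref{eq:order}. Hence $w_j\sw w_l$ if and only if every $v_i$ below
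$v_j$ is also below $v_l$, that is, if and only if $v_j\sw v_l$. Therefore
$(w_0,\ldots,w_k)$ satisfies $\theta$.
\end{proof}

\section{Conclusion}

Existential formulas with constants capture the recursively enumerable relations
exactly when $|A|\ge 2$. Indeed, over one letter, only finite and cofinite
languages are definable, as noted in~\cite[Section~6]{BGTZ23}. A single constant
has the same power, up to its symmetries, exactly when it is ample. Unlike the
argument for three letters in~\cite{BGTZ23}, our proof depends on Matiyasevich's
theorem.

We have not obtained a full description of the existential fragment of the pure
logic. Theorem~\ref{thm:pure} and Observation~\ref{obs:runs} show that its
languages can be undecidable, but only on words with boundedly many runs. We
also do not know for which words $W$ that are not ample the existential theory
of $\Sone$ is decidable.

\end{document}
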